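\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Proof of the Vanishing Viscosity Limit for Short Wave-Long Wave Interactions in Planar Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Marroquin's vanishing viscosity theorem for a heat conductive planar magnetohydrodynamic flow coupled to a nonlinear Schr\"odinger equation. The existing proof rests on the reduction theory of Young measures for isentropic gas dynamics, which treats several ranges of the adiabatic exponent separately and uses singular products of fractional derivatives. We replace that theory by a one-page argument valid for every $\gamma>1$: Tartar's relation forces the normalized entropy kernel to be smooth, and this is possible only for a Dirac mass. The uniform estimates are also shortened, and require fewer bounds on the initial data.
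\end{abstract}

\section{Introduction}

Building on Benney's theory \cite{Be}, Dias and Frid \cite{DF} described short waves carried by a compressible fluid through a nonlinear Schr\"odinger equation posed in the Lagrangian coordinate of the flow. With the auroras in mind, Marroquin \cite{M} took the fluid to be a heat conductive planar magnetohydrodynamic medium. On $\Omega=(0,1)$ his system is
\begin{align}
&\rho_t+(\rho u)_x=0,\label{mass}\\
&(\rho u)_t+(\rho u^2+a\rho^\gamma+S)_x=\e u_{xx},\label{mom}\\
&(\rho\bw)_t+(\rho u\bw-\beta\bh)_x=\mu\bw_{xx},\label{eqw}\\
&(\rho Q(\theta))_t+(\rho uQ(\theta))_x-\cK(\theta)_{xx}=D-\delta\theta p_\theta(\rho)u_x,\label{heat}\\
&\beta\bh_t+\beta(u\bh-\bw)_x=\nu\bh_{xx},\label{eqh}\\
&i\psi_t+\psi_{yy}=|\psi|^2\psi+\alpha g(v)h'(|\psi|^2)\psi,\label{nls}
\end{align}
where $v=1/\rho$, $\cK(\theta)=\int_0^\theta\kappa$, and
\[
S=\delta\theta p_\theta(\rho)+\frac\beta2|\bh|^2-\alpha g'(v)h(|\psi|^2),\qquad
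D=\e u_x^2+\mu|\bw_x|^2+\nu|\bh_x|^2 .
\]
The unknowns are the density $\rho$, the longitudinal and transverse velocities $u\in\R$ and $\bw\in\R^2$, the temperature $\theta$, the magnetic field $\bh\in\R^2$ and the wave function $\psi$. The last one is a function of $t$ and of the Lagrangian coordinate $y=\int_0^x\rho(t,x')\,dx'$, which ranges over $\Omega_y=(0,M)$, where $M$ is the total mass. We use the thermal energy equation \eqref{heat} in place of the equivalent balance of total energy (see \cite[Section 2]{M}).

The main theorem of \cite{M} says that, as the bulk viscosity $\e$ and the parameters $\alpha,\beta,\delta$ vanish at suitable rates, the solutions converge to a solution of a decoupled system containing the isentropic Euler equations. The proof adapts the scheme of Chen and Perepelitsa \cite{CP} for the isentropic Navier--Stokes equations and the treatment of the temperature by Feireisl \cite{Fe}. Its deepest step is quoted from the literature: a Young measure satisfying Tartar's commutator relation is a Dirac mass. For measures with bounded support this is due to DiPerna \cite{DP}, to Ding, Chen and Luo \cite{DCL}, to Lions, Perthame and Tadmor \cite{LPT} and to Lions, Perthame and Souganidis \cite{LPS}, according to the value of $\gamma$. Unbounded supports were treated by LeFloch and Westdickenberg \cite{LW} and in \cite{CP}. For $1<\gamma<3$ the argument involves products of singular fractional derivatives of the entropy kernel, as do its extensions to other pressure laws \cite{SS,CCCY}.

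Our proof keeps the outline of \cite{CP,M} but uses none of these reduction theorems and none of the estimates of \cite{M}. There are three simplifications.

The main one is Proposition \ref{reduction}. Let $\chi(s)$ be the entropy kernel and let $\av{\cdot}$ denote the mean with respect to the Young measure. For $X=\chi/\av{\chi}$, Tartar's relation reads
\[
\av{X(s)X(s')}=\frac{G(s')-G(s)}{s'-s}
\]
for some locally integrable function $G$. An identity of this kind is the starting point of \cite{LPT}. We average it along the diagonal against a test function. The difference quotient then falls on the test function, so the autocorrelation of $X$ is smooth, and therefore $X$ is smooth. Since $\chi$ has algebraic singularities at the Riemann invariants, the measure must be a Dirac mass. No distinction between values of $\gamma$ and no bound on the support is needed. The argument was suggested by L\"owner's theorem \cite{Lo}, by which a positive definite kernel of the above form is analytic, but it does not use that theorem. To our knowledge it has not been applied to Young measures before.

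The second is that the magnetic field and the short wave enter the basic estimates only as small forces. The bound on the derivative of the density follows from one identity for the effective velocity (cf. \cite{Ka,BD}), without the induction equation. One multiplier in \eqref{heat} gives all the dissipation bounds, without the physical entropy.

The third is that a single interaction estimate replaces the two higher integrability lemmas of \cite{CP,M}. It combines the odd entropy of \cite{LPT} with the interaction identity of Varadhan and Tartar (see \cite{GP}, and \cite{LW} for a related use).

We also supply arguments at three places where those of \cite{M} appear incomplete. Lemmas 5.4 and 5.5 there integrate an equation starting from a point that moves with time; our Lemmas \ref{L3} and \ref{L4} avoid this. The energy flux is only known to be bounded in $L^1$, which does not suffice to pass to the limit in it (cf. \cite{LW}); see Section \ref{euler}. Finally, the initial thermal energy converges only in distributions, which is not preserved by truncation; see Section \ref{thermal}.

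Section \ref{results} states the theorem. Section \ref{limit} describes the limit equations and lists the classical tools we quote. The uniform estimates are proved in Section \ref{estimates}, and the limit is taken in Section \ref{process}.

\section{Main results}\label{results}

The constants $a,\mu,\nu>0$ and $\gamma>1$ are fixed. Of the constitutive assumptions in \cite{M} we need the following.
\begin{itemize}
\item The function $p_\theta\in C[0,\infty)\cap C^1(0,\infty)$ is nondecreasing and $0\le p_\theta(\rho)\le C(1+\rho^{\gamma/2})$.
\item The functions $Q,\kappa\in C^2[0,\infty)$ satisfy $Q(0)=0$ and, for some $r\in[0,1]$ and $q\ge2+2r$,
\[
C^{-1}(1+\theta)^r\le Q'(\theta)\le C(1+\theta)^r,\qquad C^{-1}(1+\theta)^q\le\kappa(\theta)\le C(1+\theta)^q.
\]
\item The functions $g,h:[0,\infty)\to[0,\infty)$ are smooth, $g'$ has compact support in $(0,\infty)$, and $h'$ has compact support in $[0,\infty)$. In particular $g$ and $h$ are bounded.
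\end{itemize}
The boundary conditions are $(u,\bw,\bh,\theta_x)|_{\partial\Omega}=0$ and $\psi|_{\partial\Omega_y}=0$. We write $\Omega_T=\Omega\times(0,T)$, abbreviate $L^p(0,T;Z)$ to $L^pZ$, and denote the energy of the fluid by
\[
E(t)=\int_\Omega\Big(\frac12\rho u^2+\frac12\rho|\bw|^2+\frac{a\rho^\gamma}{\gamma-1}+\rho Q(\theta)+\frac\beta2|\bh|^2\Big)dx .
\]

By a \emph{solution} of \eqref{mass}--\eqref{nls} we mean a global one such that, for every $T$, the functions $\rho$ and $\theta$ are bounded above and away from zero on $\Omega_T$, and
\[
\rho\in L^\infty W^{1,\infty},\qquad u,\bw,\bh,\theta\in L^\infty H^1\cap L^2H^2,\qquad \psi\in L^\infty H^2 .
\]
These are the solutions constructed in \cite[Theorem 2.1]{M}, to which the vanishing viscosity theorem refers. The notions of solution for the limit equations are given in Section \ref{limit}.

\begin{theorem}\label{main}
Let $\alpha=o(\e^{1/2})$, $\beta=o(\e)$ and $\delta=o(\e)$ be positive, and let $(\rho^\e,u^\e,\bw^\e,\bh^\e,\theta^\e,\psi^\e)$ be solutions of \eqref{mass}--\eqref{nls} whose initial data satisfy, with $M_0$ independent of $\e$:
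\begin{itemize}
\item[(i)] $M_0^{-1}\le\int_\Omega\rho_0^\e\,dx\le M_0$, \ $E^\e(0)\le M_0$, \ and \ $\e^2\int_\Omega|\rho^\e_{0x}|^2(\rho_0^\e)^{-3}dx\le M_0$;
\item[(ii)] $\rho_0^\e\,(1,u_0^\e,\bw_0^\e,Q(\theta_0^\e))\to\rho_0\,(1,u_0,\bw_0,Q(\theta_0))$ in the sense of distributions;
\item[(iii)] $\psi_0^\e\to\psi_0$ in $H_0^1(\Omega_y)$.
\end{itemize}
Then, along a subsequence $\e\to0$, the following hold for every $T>0$.
\begin{itemize}
\item[(a)] $(\rho^\e,\rho^\e u^\e)\to(\rho,\rho u)$ in $L^1(\Omega_T)$, and the limit is a finite-energy entropy solution of the Euler equations \eqref{Euler} with data $(\rho_0,\rho_0u_0)$.
\item[(b)] $(\bw^\e,\bh^\e)\rightharpoonup(\bw,0)$ in $L^2H_0^1$, and \eqref{wlim} holds in the sense of distributions with data $\rho_0\bw_0$.
\item[(c)] $\psi^\e\to\psi$ uniformly on $\Omega_y\times(0,T)$ and weakly-$*$ in $L^\infty H_0^1$, where $\psi$ is the unique weak solution of \eqref{nlslim} with data $\psi_0$.
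\item[(d)] $\rho^\e Q(\theta^\e)\to\rho Q(\theta)$ in $L^1(\Omega_T)$, the thermal inequality \eqref{var} holds, and the energy of the limit satisfies $E(t)=\lim_{\e\to0}E^\e(0)$ for a.e. $t$. In particular, if $E^\e(0)$ tends to the energy $E_0$ of the limit data, then $(\rho,u,\bw,\theta)$ is a variational solution of the thermal energy equation.
\end{itemize}
\end{theorem}

The energies of the limit and of the limit data are computed with $\beta=0$. If the masses depend on $\e$, they converge by (i) and (ii), and we identify the intervals $\Omega_y$ by a dilation. This multiplies $\psi_{yy}$ by a constant tending to $1$ and affects nothing below.

\begin{remark}
This is Theorem 2.2 of \cite{M}. The hypotheses printed there omit two conditions that its proof uses: the bound on the full initial energy (assumed in \cite[Lemma 5.1]{M}), and the convergence $E^\e(0)\to E_0$ (used at the end of \cite[Section 6.3]{M}), which implies that bound. Part (d) shows that the omission must be repaired. Indeed, take $\rho_0^\e=\theta_0^\e=1$, $u_0^\e=f(x)\sin(x/\e)$ with $0\ne f\in C_c^\infty(\Omega)$, and all other data zero. The printed hypotheses hold, but $E(t)=E_0+\frac14\int f^2>E_0$. On the other hand, we do not need the bounds assumed in \cite{M} on the initial entropy and on $\e\beta^2\int|\bh_0^\e|^2/\rho_0^\e$.
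\end{remark}

\section{Limit equations}\label{limit}

\subsection{Isentropic Euler equations}

The first two equations become
\begin{equation}\label{Euler}
\rho_t+(\rho u)_x=0,\qquad(\rho u)_t+(\rho u^2+a\rho^\gamma)_x=0 .
\end{equation}
Put
\[
m=\rho u,\qquad\vartheta=\frac{\gamma-1}2,\qquad\lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12,\qquad c=\frac{\sqrt{a\gamma}}{\vartheta}\rho^\vartheta,\qquad W=1+|u|+c .
\]
Let $\omega(z)$ be the probability density that is proportional to $(1-z^2)^\lambda$ for $|z|<1$ and vanishes for $|z|\ge1$. The entropy kernel of the state $(\rho,m)$ is
\[
\chi(s)=\frac\rho c\,\omega\Big(\frac{s-u}c\Big)\quad\text{if }\rho>0,\qquad\chi=0\quad\text{if }\rho=0 .
\]
By \cite{LPT} (see also \cite[Section 2]{CP}), for each $\zeta\in C^2(\R)$ the functions
\begin{align*}
\eta^\zeta&=\int\zeta(s)\chi(s)\,ds=\rho\int\zeta(u+cz)\,\omega(z)\,dz,\\
q^\zeta&=\int(\vartheta s+(1-\vartheta)u)\zeta(s)\chi(s)\,ds=\rho\int(u+\vartheta cz)\zeta(u+cz)\,\omega(z)\,dz
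\end{align*}
form an entropy pair of \eqref{Euler}. The choices $\zeta=1,\ s,\ s^2/2$ give the mass, the momentum and the mechanical energy. It follows from the formulas that $\eta^\zeta_m=\int\zeta'(u+cz)\omega(z)\,dz$ and
\begin{equation}\label{comm}
\eta^{\zeta_1}q^{\zeta_2}-\eta^{\zeta_2}q^{\zeta_1}=\vartheta\iint(s'-s)\,\zeta_1(s)\zeta_2(s')\,\chi(s)\chi(s')\,ds\,ds'.
\end{equation}

\begin{definition}[\cite{CP,M}]
A pair $(\rho,u)$ is a \emph{finite-energy entropy solution} of \eqref{Euler} if its mechanical energy is bounded, locally uniformly in time, in terms of a bound for the initial energy, if $\eta^\zeta_t+q^\zeta_x\le0$ in the sense of distributions for $\zeta\in\{\pm1,\pm s,s^2\}$, and if it attains its initial data in the sense of distributions.
\end{definition}

\subsection{Transverse velocity, wave function and thermal energy}

The limits of \eqref{eqw} and \eqref{nls} are
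\begin{align}
&(\rho\bw)_t+(\rho u\bw)_x=\mu\bw_{xx},\label{wlim}\\
&i\psi_t+\psi_{yy}=|\psi|^2\psi .\label{nlslim}
\end{align}
A weak solution of \eqref{nlslim} belongs to $L^\infty H_0^1\cap W^{1,\infty}H^{-1}$ and satisfies the equation in $H^{-1}$. It is determined by its initial value: such solutions are bounded, so the difference $d$ of two of them satisfies $\frac{d}{dt}\|d\|_2^2\le C\|d\|_2^2$.

Since the limit magnetic field is zero, the notion of solution for the temperature is the following.

\begin{definition}[\cite{Fe,M}]
We call $(\rho,u,\bw,\theta)$ a \emph{variational solution} of the thermal energy equation if $E(t)\le E_0$ for a.e. $t$ and
\begin{equation}\label{var}
\iint_{\Omega_T}\Big(\rho Q(\theta)(\varphi_t+u\varphi_x)+\cK(\theta)\varphi_{xx}+\mu|\bw_x|^2\varphi\Big)+\int_\Omega\rho_0Q(\theta_0)\varphi(0)\le0
\end{equation}
for all nonnegative $\varphi\in W^{2,\infty}(\Omega_T)$ with $\varphi_x|_{\partial\Omega}=0$ and support in $\overline\Omega\times[0,T)$.
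\end{definition}

\subsection{Compactness tools}

We quote four general results.
\begin{itemize}
\item \emph{Young measures} \cite{Ba,Mul}. A sequence $V^\e$ that is bounded in $L^1(\Omega_T)$ and takes values in a closed set $H\subset\R^2$ has a subsequence generating probability measures $\pi_{t,x}$ on $H$. Write $\av F=\int F\,d\pi_{t,x}$. If $F$ is continuous and $F(V^\e)$ is equi-integrable, then $F(V^\e)\rightharpoonup\av F$ in $L^1$. If $F:H\to[0,\infty]$ is lower semicontinuous, then $\iint\av F\le\liminf\iint F(V^\e)$. If almost every $\pi_{t,x}$ is a Dirac mass, then $V^\e$ converges in measure.
\item \emph{Murat's lemma} \cite{Mu2,Ta}. Suppose a sequence is bounded in $W^{-1,p}$ for some $p>2$, and is the sum of a sequence precompact in $H^{-1}$ and a sequence bounded in $L^1$. Then it is precompact in $H^{-1}_{loc}$.
\item \emph{Div-curl lemma} \cite{Mu1,Ta}. If $(\eta_i^\e,q_i^\e)\rightharpoonup(\eta_i,q_i)$ in $L^2$ and $(\eta_i^\e)_t+(q_i^\e)_x$ is precompact in $H^{-1}_{loc}$ for $i=1,2$, then $\eta_1^\e q_2^\e-\eta_2^\e q_1^\e\to\eta_1q_2-\eta_2q_1$ in the sense of distributions.
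\item \emph{Aubin--Lions lemma} \cite[Corollary 4]{Si}. Let $Z_0\subset Z\subset Z_1$ be Banach spaces, the first embedding being compact. A sequence bounded in $L^2Z_0$ whose time derivatives are bounded in $L^1Z_1$ is precompact in $L^2Z$. If it is bounded in $L^\infty Z_0$ and its time derivatives are bounded in $L^\infty Z_1$, it is precompact in $C([0,T];Z)$.
\end{itemize}

\section{Uniform estimates}\label{estimates}

We fix $T$, take $\e$ small, so that $\alpha\le1$ and $\beta,\delta\le\e$, and drop the superscript $\e$. The constants $C$ may depend on $T$ but not on $\e$. We write $\int$ and $\iint$ for integrals over $\Omega$ and $\Omega_T$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

For $b\in C^1[0,\infty)$ let $Q_b(\theta)=\int_0^\theta bQ'$ and $\cK_b(\theta)=\int_0^\theta b\kappa$. Multiplying \eqref{heat} by $b(\theta)$ gives, as in \cite{Fe},
\begin{equation}\label{renorm}
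(\rho Q_b)_t+(\rho uQ_b)_x-(\cK_b)_{xx}=b(\theta)\big(D-\delta\theta p_\theta u_x\big)-b'(\theta)\kappa(\theta)\theta_x^2 .
\end{equation}

\begin{lemma}\label{L1}
We have $E(t)+\|\psi(t)\|_{H^1(\Omega_y)}\le C$ and
\begin{equation}\label{diss}
\iint D+\int_0^T\Big(\|\theta\|_{H^1}^2+\|Q(\theta)\|_{H^1}^2+\|1+\theta\|_\infty^{q+1/2}\Big)dt\le C .
\end{equation}
Moreover, $\|S\|_{L^2(\Omega_T)}=o(\e^{1/2})$, $\iint\delta\theta p_\theta|u_x|=o(1)$, and $E(t)=E(0)+o(1)$ uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
Test \eqref{mom}, \eqref{eqw}, \eqref{heat} and \eqref{eqh} with $u$, $\bw$, $1$ and $\bh$, and add. Separately, multiply \eqref{nls} by $\overline{\psi_t}$, take real parts and use that $v_t=u_y$ in the Lagrangian coordinate. The two computations give
\begin{equation}\label{energy}
E'(t)=-\alpha\int g'(v)h(|\psi|^2)u_x\,dx=-\frac d{dt}\int_{\Omega_y}\Big(|\psi_y|^2+\frac12|\psi|^4+\alpha g(v)h(|\psi|^2)\Big)dy ,
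\end{equation}
and the first bound follows. It implies $\|p_\theta(\rho)\|_2\le C$ and $\min_x\theta\le M^{-1}\int\rho\theta\le C$.

Let $N^2=\iint(1+\theta)^{q-3/2}\theta_x^2$. Integrating the derivative of $(1+\theta)^{q/2+1/4}$ from a minimum point of $\theta$, we get
\[
\int_0^T\|1+\theta\|_\infty^{q+1/2}dt\le C(1+N^2).
\]
Now integrate \eqref{renorm} over $\Omega_T$ with $b=1+(1+\theta)^{-1/2}$, which takes values in $[1,2]$:
\[
\iint D+C^{-1}N^2\le2E(T)+2\iint\delta\theta p_\theta|u_x|\le C+C\delta\e^{-1/2}(1+N)\Big(\iint D\Big)^{1/2}.
\]
Since $\delta\e^{-1/2}\to0$, the last term can be absorbed. Thus $\iint D+N^2\le C$ and $\iint\delta\theta p_\theta|u_x|=o(1)$, and \eqref{diss} follows because $q\ge2+2r$. Finally, $\|\bh\|_\infty\le\|\bh_x\|_2$ and $\beta\|\bh\|_2^2\le C$, so
\[
\|S\|_2\le C\big(\delta\|\theta\|_\infty+\beta^{1/2}\|\bh_x\|_2+\alpha\big).
\]
This gives the bound on $S$, while \eqref{energy} gives $|E(t)-E(0)|\le C\alpha\e^{-1/2}$.
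\end{proof}

Next we estimate the derivative of the density.

\begin{lemma}\label{L2}
We have $\e\iint c_x^2\le C$.
\end{lemma}

\begin{proof}
By \eqref{mass}, $\rho(\partial_t+u\partial_x)v_x=u_{xx}$. Hence the effective velocity $U=u-\e v_x$ satisfies
\[
\rho(\partial_t+u\partial_x)U=-(a\rho^\gamma+S)_x .
\]
In the Lagrangian coordinate this says $U_t=-(a\rho^\gamma+S)_y\in L^2$, so we may multiply by $U$. Since $v_x(a\rho^\gamma)_x=-c_x^2$, the function $Y=1+\int(\frac12\rho U^2+\frac{a}{\gamma-1}\rho^\gamma)$ obeys
\begin{equation}\label{Y}
Y'+\e\|c_x\|_2^2=\int Su_x+\e\int v_xS_x .
\end{equation}
By the energy bound, $\e^2\int\rho v_x^2\le CY$. Since $2(\sqrt v)_x=\sqrt\rho\,v_x$ and $v=1/M$ at some point, we also have $\e\|\sqrt v\|_\infty\le CY^{1/2}$. Therefore
\[
\e^2\|v_x\|_2\le\e\|\sqrt v\|_\infty\cdot\e\|\sqrt\rho\,v_x\|_2\le CY .
\]

We now expand $v_xS_x$. The term $\delta\theta p_\theta'(\rho)\rho_xv_x$ is nonpositive. Separating $\rho\le1$ from $\rho>1$ shows that $p_\theta|v_x|\le C(|v_x|+|c_x|)$. The coupling term lives where $\rho$ lies in a fixed compact subset of $(0,\infty)$; there $|v_x|\le C|c_x|$, and $\psi_x=\rho\psi_y$ is bounded in $L^2$. Using $\beta,\delta\le\e$ and $\alpha\to0$, we obtain
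\begin{align*}
\e\int v_xS_x&\le C\e^2\|v_x\|_2\big(\|\theta_x\|_2+\|\bh_x\|_2^2\big)+C\e^2\|\theta_x\|_2\|c_x\|_2+C\e\alpha\big(1+\|c_x\|_2^2\big)\\
&\le\frac\e2\|c_x\|_2^2+C\big(1+\|\theta_x\|_2^2+\|\bh_x\|_2^2\big)Y .
\end{align*}
By Lemma \ref{L1}, $\iint|Su_x|\le C$ and the coefficient of $Y$ is bounded in $L^1(0,T)$. By (i), $Y(0)\le C$. Gronwall's inequality in \eqref{Y} finishes the proof.
\end{proof}

Put $\sigma=\e u_x-S$. Then \eqref{mass} and \eqref{mom} are the Euler equations with the force $\sigma_x$, and we have shown that
\begin{equation}\label{three}
\int\rho W^2\le C,\qquad\iint\sigma^2\le C\e,\qquad\e\iint(u_x^2+c_x^2)\le C .
\end{equation}
For $\zeta\in C^2$ with $\zeta''$ bounded, the identity $\eta^\zeta_t+q^\zeta_x=\eta_m^\zeta\sigma_x$ can be written as
\begin{equation}\label{ent}
\eta^\zeta_t+\big(q^\zeta-\sigma\eta^\zeta_m\big)_x=R^\zeta,\qquad R^\zeta=-\sigma\int_{-1}^1\zeta''(u+cz)(u_x+zc_x)\,\omega(z)\,dz ,
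\end{equation}
and $R^\zeta$ is bounded in $L^1(\Omega_T)$ by \eqref{three}. These facts give all the higher integrability we need.

\begin{lemma}\label{L3}
We have
\begin{equation}\label{high}
\e\iint(W+\rho W^2)^2\le C,\qquad\iint\big(\rho W^3+\rho^2c^2W^2\big)\le C .
\end{equation}
\end{lemma}

\begin{proof}
The function $Z=\max(1,\sqrt\rho)\,W$ satisfies $|Z_x|\le C(1+\sqrt\rho\,W)(|u_x|+|c_x|)$. At a minimum point of $W$ we have $W^2\le M^{-1}\int\rho W^2\le C$, so $\rho$ and $Z$ are bounded there. Hence $\|Z\|_\infty\le C(1+\|u_x\|_2+\|c_x\|_2)$. As $W+\rho W^2\le(1+\sqrt\rho\,W)Z$, the first bound follows from \eqref{three}.

For the second, let $\ell(s)=\sqrt{1+s^2}$, $\zeta_1=\ell-K$ and $\zeta_2=s\ell$. Write $\eta^i,q^i,R^i$ for the corresponding quantities in \eqref{ent}, and $F^i=q^i-\sigma\eta_m^i$. We have
\[
|\eta^1|\le C\rho W,\qquad|\eta^2|\le C\rho W^2,\qquad|\eta^1_m|\le1,\qquad|\eta_m^2|\le CW .
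\]
Since $\int\eta^\ell\le C$, we can fix the constant $K$ so large that $\Lambda(t):=-\int\eta^1\ge1$. Since $\zeta_1$ is even and $u=0$ on $\partial\Omega$, the flux $F^1$ vanishes on $\partial\Omega$. Consequently
\[
\Phi(t,x)=\int_0^x\eta^1\,dx'+x\Lambda(t)
\]
is bounded, vanishes on $\partial\Omega$, and satisfies
\[
\Phi_x=\eta^1+\Lambda,\qquad\Phi_t=-F^1+\int_0^xR^1-x\int_0^1R^1 .
\]
Test \eqref{ent} for $\zeta_2$ with $\Phi$. The terms containing $R^1$ or $R^2$ and the terms at $t=0,T$ are bounded, so $\iint(\eta^1F^2-\eta^2F^1+\Lambda F^2)\le C$. By \eqref{three} and the first bound in \eqref{high},
\begin{equation}\label{inter}
\iint\big(\eta^1q^2-\eta^2q^1+\Lambda q^2\big)\le C+C\iint|\sigma|(W+\rho W^2)\le C .
\end{equation}

It remains to bound the integrand from below. Symmetrizing \eqref{comm} gives
\begin{align*}
\eta^1q^2-\eta^2q^1&=\frac\vartheta2\iint_{\R^2}(s'-s)^2\Big(\ell(s)\ell(s')-K\frac{\zeta_2(s')-\zeta_2(s)}{s'-s}\Big)\chi(s)\chi(s')\,ds\,ds'\\
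&\ge\rho^2c^2\big(C^{-1}W^2-CW\big).
\end{align*}
Here we used that $\zeta_2'\le CW$ on the support of $\chi$, and that $\ell(u+cz)\ge W/C$ when $|z|\ge\frac12$ and $uz\ge0$. Since $\rho$ is bounded wherever $W$ is, the right side is at least $C^{-1}\rho^2c^2W^2-C$ with a new constant. Next, $\zeta_2$ is odd and $\zeta_2'(s)\ge|s|$, so $\xi\,[\zeta_2(s+\xi)-\zeta_2(s-\xi)]\ge|\xi|^3$ for all $s,\xi$. Pairing $z$ with $-z$ yields
\[
q^2=\rho\int_0^1\Big(u\,[\zeta_2(cz+u)-\zeta_2(cz-u)]+\vartheta cz\,[\zeta_2(u+cz)-\zeta_2(u-cz)]\Big)\omega\,dz\ge C^{-1}\rho(|u|^3+c^3).
\]
Inserting both bounds in \eqref{inter} proves the lemma.
\end{proof}

The last estimate concerns the heat flux. As in \cite{Fe}, it uses a test function built from the density.

\begin{lemma}\label{L4}
We have $\int_0^t\!\int\rho\cK(\theta)\le Ct^{1/(2q+1)}$ for $t\le T$, and $\iint\cK(\theta)\le C$.
\end{lemma}

\begin{proof}
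The first bound follows from $\int\rho\cK(\theta)\le C\|1+\theta\|_\infty^q\int\rho(1+\theta)$, \eqref{diss} and H\"older's inequality. For the second, test \eqref{heat} with
\[
\varphi(t,x)=\int_\Omega|x-x'|\,\big(M-\rho(t,x')\big)\,dx' .
\]
By \eqref{mass}, the functions $\varphi,\varphi_t,\varphi_x$ are bounded. Also $\varphi_x=0$ on $\partial\Omega$ and $\varphi_{xx}=2(M-\rho)$. By Lemma \ref{L1}, $\rho Q$ is bounded in $L^\infty L^1$, while $\rho uQ$ and the right side of \eqref{heat} are bounded in $L^1(\Omega_T)$. Hence $\iint(M-\rho)\cK(\theta)\le C$.
\end{proof}

\section{Limit process}\label{process}

We restore the superscript $\e$ and pass to subsequences without relabelling. A diagonal argument makes the final subsequence independent of $T$.

\subsection{Limit in the continuity and momentum equations}\label{euler}

The following proposition is the core of the proof.

\begin{proposition}\label{reduction}
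Let $\gamma>1$, and let $\pi$ be a probability measure on $\{(\rho,m):\rho>0\}\cup\{(0,0)\}$ with $\av{(\rho+\rho^2)W}<\infty$. Suppose that
\begin{equation}\label{tartar}
\av{\eta^{\zeta_1}q^{\zeta_2}-\eta^{\zeta_2}q^{\zeta_1}}=\av{\eta^{\zeta_1}}\av{q^{\zeta_2}}-\av{\eta^{\zeta_2}}\av{q^{\zeta_1}}
\end{equation}
for all $\zeta_1,\zeta_2$ in a subset of $C_c^\infty(\R)$ that is dense for the uniform norm. Then $\pi$ is a Dirac mass.
\end{proposition}

\begin{proof}
Set $A(s)=\av{\chi(s)}$ and $B(s)=\av{(\vartheta s+(1-\vartheta)u)\chi(s)}$. By the moment assumption, $A,B\in L^1(\R)$ and $(1+|s'-s|)\av{\chi(s)\chi(s')}\in L^1(\R^2)$. So \eqref{comm} and \eqref{tartar} give
\begin{equation}\label{kernel}
\vartheta(s'-s)\av{\chi(s)\chi(s')}=A(s)B(s')-A(s')B(s)\qquad\text{for a.e. }(s,s').
\end{equation}
Each $\chi$ is lower semicontinuous in $s$, hence so is $A$, by Fatou's lemma. Thus $I=\{A>0\}$ is open and $1/A$ is locally bounded on $I$. The functions $X=\chi/A$ and $G=B/(\vartheta A)$ are locally integrable on $I$, the function $\av{X(s)X(s')}$ is locally integrable on $I\times I$, and \eqref{kernel} becomes
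\[
\av{X(s)X(s')}=\frac{G(s')-G(s)}{s'-s}\qquad\text{a.e. in }I\times I .
\]

\emph{Step 1: for $\pi$-almost every state, $X$ agrees a.e. with a smooth function on $I$.} Fix $0\le\varphi\in C_c^\infty(I)$. For almost all small $\xi,\xi'$,
\begin{align*}
L(\xi,\xi'):=\int\varphi(s)\av{X(s-\xi)X(s-\xi')}\,ds&=\int G(s)\,\frac{\varphi(s+\xi)-\varphi(s+\xi')}{\xi'-\xi}\,ds\\
&=-\int_0^1\!\!\int G(s)\,\varphi'\big(s+\tau\xi+(1-\tau)\xi'\big)\,ds\,d\tau .
\end{align*}
The last expression is smooth near $(0,0)$, and we identify $L$ with it. Let $j_k$ be a standard mollifier supported in $[-1/k,1/k]$. For each $n$ and all large $k$, Fubini's theorem and integration by parts give
\[
\Big\langle\int\varphi\,\big|(X*j_k)^{(n)}\big|^2ds\Big\rangle=\iint L(\xi,\xi')\,j_k^{(n)}(\xi)j_k^{(n)}(\xi')\,d\xi\,d\xi'=\iint\big(\partial_\xi^n\partial_{\xi'}^nL\big)\,j_k(\xi)j_k(\xi')\,d\xi\,d\xi' .
\]
The right side is bounded as $k\to\infty$. By Fatou's lemma, $\liminf_k\int\varphi|(X*j_k)^{(n)}|^2ds<\infty$ for $\pi$-almost every state, and then $X^{(n)}\in L^2_{loc}(\{\varphi>0\})$. Taking all $n$ and countably many $\varphi$ proves the claim.

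\emph{Step 2: for $\pi$-almost every state with $\rho>0$, the interval $J=(u-c,u+c)$ is a connected component of $I$.} Take a state in the support of $\pi$ for which $X$ is smooth. If $s\in J$, then $\chi(s)>0$ for all nearby states, so $J\subset I$. Suppose an endpoint $s_0$ of $J$ belonged to $I$. Since $X$ vanishes on one side of $s_0$, it vanishes there to infinite order. On the other side $\chi(s)\ge C^{-1}|s-s_0|^\lambda$. Hence, for every $n$, we would have $A=\chi/X\ge C_n^{-1}|s-s_0|^{\lambda-n}$ a.e. on that side, near $s_0$. This contradicts $A\in L^1$.

\emph{Step 3: conclusion.} The set $I$ has countably many components, and $J$ determines the state. So either $\pi=\delta_{(0,0)}$, or $\pi$ has an atom of mass $\pi_0>0$ with $\rho>0$. In the second case, no other state contributes to the means in \eqref{kernel} when $s,s'$ lie in the interval $J$ of this atom. There \eqref{kernel} reads
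\[
\pi_0\,\vartheta(s'-s)\chi(s)\chi(s')=\pi_0^2\,\vartheta(s'-s)\chi(s)\chi(s'),
\]
and therefore $\pi_0=1$.
\end{proof}

\paragraph{Strong convergence.} Let $\pi_{t,x}$ be a Young measure of $(\rho^\e,m^\e)$ on the half-plane $\{\rho\ge0\}$. The function $\rho W^3+\rho^2c^2W^2$ is lower semicontinuous if we set it equal to $0$ at the origin and to $+\infty$ on the rest of $\{\rho=0\}$. By \eqref{high}, almost every $\pi_{t,x}$ therefore has the carrier and the moments required in Proposition \ref{reduction}.

Let $\zeta\in C_c^\infty(\R)$. The pair $(\eta^\zeta,q^\zeta)$ vanishes unless $|u|\le c+C$, so $|\eta^\zeta|+|q^\zeta|\le C\rho(1+c)$. Thus it is continuous on the half-plane. Since $\rho^2c^4$ is bounded in $L^1$, the pair is bounded along our sequence in $L^p(\Omega_T)$ with $p=(2+4\vartheta)/(1+\vartheta)>2$. In \eqref{ent}, $\sigma^\e\eta_m^\zeta\to0$ in $L^2$ and $R^\zeta$ is bounded in $L^1$. By Murat's lemma, $\eta^\zeta_t+q^\zeta_x$ is precompact in $H^{-1}_{loc}$. The div-curl lemma now gives \eqref{tartar} for a.e. $(t,x)$ and all $\zeta_1,\zeta_2$ in a countable dense family.

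By Proposition \ref{reduction}, $(\rho^\e,m^\e)\to(\rho,m)$ a.e. along a subsequence, with $m=0$ where $\rho=0$. Put $u=m/\rho$ where $\rho>0$, and $u=0$ elsewhere. By Fatou's lemma, $\rho W^3\in L^1(\Omega_T)$. If $F$ is continuous for $\rho>0$ and $|F|\le C\rho W^k$ with $0\le k<3$, then
\begin{equation}\label{conv}
F(\rho^\e,u^\e)\to F(\rho,u)\quad\text{in }L^1(\Omega_T).
\end{equation}
Indeed, $\rho^\e$ is bounded in $L^\gamma$, and \eqref{high} gives $\iint_O|F(\rho^\e,u^\e)|\le C(\iint_O\rho^\e)^{1-k/3}$ for every measurable $O\subset\Omega_T$. This yields equi-integrability, and also convergence to zero on $\{\rho=0\}$. On $\{\rho>0\}$ the convergence holds a.e.

Using \eqref{conv}, (ii) and $\sigma^\e\to0$ in $L^2$, we pass to the limit in \eqref{mass} and \eqref{mom} against test functions in $C_c^\infty(\Omega\times[0,T))$. This gives \eqref{Euler} and its initial data. The energy bound follows from Lemma \ref{L1} and Fatou's lemma.

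\paragraph{The entropy inequality.} It remains to treat $\zeta=s^2$, whose flux has the critical growth $k=3$. For $0<\tau<1$ define $\zeta_\tau$ by
\[
\zeta_\tau(0)=\zeta_\tau'(0)=0,\qquad\zeta_\tau''(s)=\min(1,|s|^{-\tau}).
\]
Then \eqref{conv} applies to $\eta^{\zeta_\tau}$ and $q^{\zeta_\tau}$. Moreover $|\eta_m^{\zeta_\tau}|\le C_\tau W^{1-\tau}$, so \eqref{three} and \eqref{high} give $\|\sigma^\e\eta_m^{\zeta_\tau}\|_{L^1(\Omega_T)}\le C_\tau\e^{\tau/2}\to0$. Since $0\le\zeta_\tau''\le1$, for the viscous solutions we have
\[
R^{\zeta_\tau}\le d_\tau\,\e|u_x||c_x|+|S|\big(|u_x|+|c_x|\big),\qquad d_\tau:=\sup_{u\in\R,\ c>0}\Big|\int_{-1}^1z\,\zeta_\tau''(u+cz)\,\omega(z)\,dz\Big| .
\]
By Lemma \ref{L1} and \eqref{three}, the right side has $L^1$ norm at most $Cd_\tau+o(1)$.

We claim that $d_\tau\to0$ as $\tau\to0$. As $\zeta_\tau''$ is even, the integral defining $d_\tau$ is at most
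\[
\int_0^1\big|\zeta_\tau''(|u|+cz)-\zeta_\tau''(|u|-cz)\big|\,\omega(z)\,dz
\]
in absolute value. If $z$ is at distance at least $\tau$ from $|u|/c$, the ratio of the moduli of the two arguments lies in $[1,1+2/\tau]$. Since $\zeta_\tau''(s)$ is $\tau$-Lipschitz as a function of $\log|s|$, it follows that
\[
d_\tau\le\tau\log(1+2/\tau)+\sup_{z_0}\int_{z_0-\tau}^{z_0+\tau}\omega\,dz\longrightarrow0 .
\]
Letting $\e\to0$ in \eqref{ent}, we find that the limit $(\rho,u)$ satisfies
\[
\iint\big(\eta^{\zeta_\tau}\varphi_t+q^{\zeta_\tau}\varphi_x\big)\ge-Cd_\tau\sup\varphi\qquad\text{for }0\le\varphi\in C_c^\infty(\Omega_T).
\]
Now $\zeta_\tau\uparrow s^2/2$ as $\tau\to0$, and $\rho W^3\in L^1$. Dominated convergence gives the entropy inequality, and (a) is proved.

\subsection{Limit for the transverse velocity, magnetic field and wave function}

The next lemma, a form of an argument in \cite{Fe}, serves for both $\bw$ and $Q(\theta)$.

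\begin{lemma}\label{weighted}
Let $f^\e\rightharpoonup f$ in $L^2H^1$, and let $(\rho^\e f^\e)_t$ be bounded in $L^1H^{-3}$. Then
\[
\sqrt{\rho^\e}\,(1,u^\e,f^\e)\to\sqrt\rho\,(1,u,f)\quad\text{in }L^2(\Omega_T).
\]
\end{lemma}

\begin{proof}
The first two components are covered by \eqref{conv}. We may assume that $\|\rho^\e(t)-\rho(t)\|_1\to0$ for a.e. $t$, and this norm is bounded. Since $H^1\subset L^\infty$, it follows that $\rho^\e f\to\rho f$ in $L^2L^1$, that $\sqrt{\rho^\e}f\to\sqrt\rho f$ in $L^2(\Omega_T)$, and that $\rho^\e f^\e\to\rho f$ in the sense of distributions.

The sequence $\rho^\e f^\e$ is bounded in $L^2L^\gamma$, so it converges in $L^2H^{-1}$ by the Aubin--Lions lemma. Thus $\rho^\e(f^\e-f)\to0$ in $L^2H^{-1}$. Let $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$. Pairing with $\varphi\,(f^\e-f)$, which is bounded in $L^2H_0^1$, we get $\iint\varphi\rho^\e|f^\e-f|^2\to0$. The remainder $\iint(1-\varphi)\rho^\e|f^\e-f|^2$ is at most $C\|1-\varphi\|_{\gamma/(\gamma-1)}$, which can be made arbitrarily small.
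\end{proof}

By \eqref{diss}, $(\bw^\e,\bh^\e)\rightharpoonup(\bw,\bh)$ in $L^2H_0^1$. The terms $\beta\bh^\e$, $\beta\bw^\e$ and $\beta u^\e\bh^\e$ are $O(\beta\e^{-1/2})$ in $L^1(\Omega_T)$. Hence \eqref{eqh} gives $\bh_{xx}=0$, and so $\bh=0$. By \eqref{eqw}, Lemma \ref{weighted} applies to $\bw^\e$. Therefore $\rho^\e\bw^\e$, $\rho^\e u^\e\bw^\e$ and $\rho^\e|\bw^\e|^2$ converge in $L^1(\Omega_T)$ to $\rho\bw$, $\rho u\bw$ and $\rho|\bw|^2$. Together with (ii), this proves (b).

The sequence $\psi^\e$ is bounded in $L^\infty H_0^1$ and, by \eqref{nls}, $\psi_t^\e$ is bounded in $L^\infty H^{-1}$. By the Aubin--Lions lemma, a subsequence converges uniformly. The coupling term in \eqref{nls} is $O(\alpha)$, so the limit solves \eqref{nlslim} with data $\psi_0$. This proves (c).

\subsection{Limit in the thermal energy equation}\label{thermal}

By \eqref{diss}, $Q(\theta^\e)\rightharpoonup\overline Q$ in $L^2H^1$. By \eqref{heat} and Lemmas \ref{L1} and \ref{L4}, Lemma \ref{weighted} applies to $Q(\theta^\e)$. Hence
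\[
\cQ^\e:=\rho^\e Q(\theta^\e)\to\cQ:=\rho\overline Q\quad\text{in }L^1(\Omega_T),
\]
and we may assume that $\theta^\e\to Q^{-1}(\overline Q)$ a.e. on $\{\rho>0\}$. The magnetic energy tends to zero in $L^1(\Omega_T)$ by \eqref{diss}, and we have seen that all other parts of the energy density converge in $L^1(\Omega_T)$. Since $E^\e(t)=E^\e(0)+o(1)$, the energy identity in (d) follows.

\paragraph{The inequality for positive times.} We define the temperature on the vacuum by Feireisl's device \cite{Fe}. Let $b$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $b_k(\theta)=b(\theta/k)$ for $k=1,2,\dots$. The functions $Q_{b_k}$ and $\cK_{b_k}$ are bounded, and they increase to $Q$ and $\cK$. We may assume that $\cK_{b_k}(\theta^\e)\rightharpoonup\overline\cK_k$ weakly-$*$ in $L^\infty$ for every $k$. By Lemma \ref{L4}, $\overline\cK_k$ increases to some $\overline\cK\in L^1(\Omega_T)$. Set $\theta=\cK^{-1}(\overline\cK)$. On $\{\rho>0\}$ this is the a.e. limit of $\theta^\e$, so $\cQ=\rho Q(\theta)$.

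Let $\varphi$ be a test function as in \eqref{var}, and let $\phi=\min(t/\tau,1)\,\varphi$ with $\tau>0$. Since $b_k'\le0$, \eqref{renorm} and Lemma \ref{L1} give
\[
\iint\Big(\rho^\e Q_{b_k}(\theta^\e)(\phi_t+u^\e\phi_x)+\cK_{b_k}(\theta^\e)\phi_{xx}+\mu\,b_k(\theta^\e)|\bw_x^\e|^2\phi\Big)\le o(1).
\]
For the last term we use
\[
b_k(\theta^\e)|\bw^\e_x|^2\ge2\bw_x^\e\cdot\bw_x-|\bw_x|^2-2|\bw_x^\e||\bw_x|\mathbf 1_{\{\theta^\e>k\}} .
\]
Because $|\{\theta^\e>k\}|\le C/k$ and $\bw_x\in L^2$, the final product tends to zero in $L^1$ as $k\to\infty$, uniformly in $\e$.

Let $\e\to0$, then $k\to\infty$, and finally $\tau\to0$ along a sequence for which $\tau^{-1}\int_0^\tau\cQ\,dt$ converges weakly-$*$ to a nonnegative measure $\cQ_+$ on $\overline\Omega$. We obtain \eqref{var} with $\cQ_+$ in place of $\cQ_0:=\rho_0Q(\theta_0)$. It remains to prove that $\cQ_+\ge\cQ_0\,dx$.

\paragraph{The initial value.} Fix $R>0$ and $0\le f\in C_c^\infty(\Omega)$. In this step the constants may depend on $R$ and $f$. Let
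\[
\varphi^\e(t,x)=\Big(R-\int_\Omega|x-x'|\,f(x')\rho^\e(t,x')\,dx'\Big)_+ ,
\]
and let $\varphi_0$ be the same expression with $\rho_0$ in place of $\rho^\e(t)$. By \eqref{mass}, $\varphi^\e$ is uniformly Lipschitz in $(t,x)$, and by (ii), $\varphi^\e(0)\to\varphi_0$ uniformly. Also, $\varphi^\e_{xx}\ge-2f\rho^\e$ as measures, and $\varphi_x^\e(t,0)\ge0\ge\varphi_x^\e(t,1)$. Two integrations by parts therefore give
\[
\int\cK(\theta^\e)_{xx}\,\varphi^\e\ge-2\int f\rho^\e\cK(\theta^\e).
\]
We test \eqref{heat} with $\varphi^\e$ over $(0,t)$, where $t\le\min(1,T)$. By \eqref{diss}, $\int_0^t\!\int\cQ^\e(1+|u^\e|)\le Ct^{1/2}$. Using this, $D\ge0$, and Lemmas \ref{L1} and \ref{L4}, we get
\[
\int\cQ^\e(t)\,\varphi_0\ge\int\cQ^\e(0)\,\varphi_0-Ct^{1/(2q+1)}-o(1).
\]
Average over $t\in(0,\tau)$, let $\e\to0$ using (ii) and $\cQ^\e(0)\ge0$, and then let $\tau\to0$. This yields $\int\varphi_0\,d\cQ_+\ge\int\varphi_0\cQ_0\,dx$.

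Now let $x_0\in\Omega$ belong to the support of $\rho_0\,dx$. Choose $f$ with $\int f\rho_0=1$ and with support shrinking to $x_0$. In the limit,
\[
\int(R-|x-x_0|)_+\,d\cQ_+\ge\int(R-|x-x_0|)_+\,\cQ_0\,dx .
\]
Divide by $R^2$ and let $R\to0$. By Lebesgue's differentiation theorem, the absolutely continuous part of $\cQ_+$ has density at least $\cQ_0$ a.e. on the support of $\rho_0\,dx$. Outside that support $\cQ_0=0$ a.e. Hence $\cQ_+\ge\cQ_0\,dx$, and \eqref{var} holds. This proves (d) and completes the proof of Theorem \ref{main}. \qed

\end{document}
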